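\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Large deviations for hyperbolic Gaussian zeros]{Large deviations for zeros of hyperbolic Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

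\begin{document}

\begin{abstract}
Let $n_L(r)$ count the zeros in $\{|z|\le r\}$ of the hyperbolic Gaussian analytic function of intensity $L$. We prove that for every $L>0$ the ratio $n_L(r)/\E n_L(r)$ satisfies a large deviation principle as $r\uparrow1$. This was known in the determinantal case $L=1$, and we show that $L=1$ is the location of a phase transition. For $L<1$ the rate function vanishes on all of $[0,1]$: the probability of seeing at most a fraction $y$ of the expected number of zeros is $y^{(1+o(1))(1-r^2)^{-L}}$, and the deficit is caused by a single Taylor coefficient. We also find the logarithmic asymptotics of both tails, with exact constants, at all scales between the standard deviation and the mean. This yields the hyperbolic form of the Jancovici--Lebowitz--Manificat law.
\end{abstract}

\maketitle

\section{Introduction}

For $L>0$, the hyperbolic Gaussian analytic function (GAF) of intensity $L$ is the series
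\[
f_L(z)=\sum_{k\ge0}a_k\xi_kz^k,\qquad a_k^2=\frac{\Gamma(k+L)}{\Gamma(L)\,k!},\qquad |z|<1,
\]
with i.i.d.\ standard complex Gaussian coefficients $\xi_k$. The isometries of the hyperbolic disk preserve the law of its zeros \cite[Chapter~2]{HKPV}. Let $n_L(r)$ be the number of zeros in $\{|z|\le r\}$, and put
\[
N=\frac1{1-r^2},\qquad \mu=\E\, n_L(r)=L(N-1),\qquad v=\Var n_L(r).
\]
Buckley \cite{Bu} showed that, as $r\uparrow1$ and with $c_L>0$,
\begin{equation}\label{eq:buckley}
v\sim\begin{cases}c_LN,&L>\frac12,\\ \frac1{4\pi}N\log N,&L=\frac12,\\ c_LN^{2-2L},&L<\frac12,\end{cases}
\qquad c_L=\frac{L^2}{2\pi}\int_\R\frac{x^2\,dx}{(1+x^2)((1+x^2)^L-1)}\ \text{ for }L>\tfrac12 .
\end{equation}
Buckley and Nishry \cite{BN} identified the limit law of the fluctuations of size $\sqrt v$.

Larger fluctuations are well understood for $L=1$. There the zeros are determinantal and $n_1(r)$ is a sum of independent Bernoulli variables \cite{PV}, which Mor Waknin \cite{MW} and Fenzl and Lambert \cite{FL} used to obtain sharp deviation estimates. No other $L$ is determinantal, and the estimates available for $L\ne1$ concern extreme events. Buckley, Nishry, Peled and Sodin \cite{BNPS} studied the hole event $n_L(r)=0$. Mor Waknin \cite{MW}, following Krishnapur \cite{Kr}, proved that
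\begin{equation}\label{eq:MW}
-\log\P[n_L(r)\ge m]\simeq m^2/N\qquad\text{for } m\ge CN\log N .
\end{equation}
Here we treat, for every $L$, all deviations from the standard deviation up to multiples of the mean. We begin with the scale of the mean.

\begin{theorem}\label{thm:ldp}
Fix $L>0$. As $r\uparrow1$, the ratio $n_L(r)/\mu$ satisfies a large deviation principle on $[0,\infty)$ with speed $N$. The rate function $I_L$ is good, convex, and finite on $(0,\infty)$, and
\[
I_L(y)=\begin{cases}-\lim N^{-1}\log\P[n_L(r)\ge y\mu],&y\ge1,\\ -\lim N^{-1}\log\P[n_L(r)\le y\mu],&0<y\le1.\end{cases}
\]
Its zero set is $\{1\}$ if $L\ge1$, and is the interval $[0,1]$ if $L<1$.
\end{theorem}

For $L<1$ a deficit therefore occurs at a lower speed. At that speed the answer is explicit.

\begin{theorem}\label{thm:deficit}
Fix $0<L<1$ and $0<y<1$. As $r\uparrow1$,
\[
-\log\P[n_L(r)\le y\mu]\sim N^L\log\frac1y .
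\]
Conditionally on this event, $N^{-L}|f_L(0)|^2\to\log\frac1y$ in probability.
\end{theorem}

The third result covers the intermediate scales.

\begin{theorem}\label{thm:mod}
Fix $L>0$, and let $r\uparrow1$ with $\sqrt v\ll\Delta\ll\mu$. Put $\eps=\Delta/\mu$ and $s_*=N^L/\mu$. Then
\begin{equation}\label{eq:excess}
-\log\P[n_L(r)\ge\mu+\Delta]\sim\begin{cases}\Delta^2/(2v),&L>\frac12,\\ \pi\Delta^2/\big(N\log\frac1\eps\big),&L=\frac12,\\ B_LN\eps^{1/L},&L<\frac12,\end{cases}
\end{equation}
where $B_L=L\,\Gamma(L)^{1/L}\big(\frac{1-L}\pi\sin\frac{\pi L}{1-L}\big)^{(1-L)/L}$, and
\begin{equation}\label{eq:deficit}
-\log\P[n_L(r)\le\mu-\Delta]\sim\max_{0\le s\le s_*}\Big(s\Delta-\frac{s^2v}2\Big)=\begin{cases}\Delta^2/(2v),&\Delta\le s_*v,\\ s_*\Delta-s_*^2v/2,&\Delta\ge s_*v.\end{cases}
\end{equation}
\end{theorem}

Only the first line of \eqref{eq:deficit} occurs for $L\ge1$, and only the second for $L<\frac12$. Both occur for $\frac12\le L<1$. Theorem~\ref{thm:mod} and \eqref{eq:MW} give at once the following.

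\begin{corollary}\label{cor:jlm}
Fix $L>0$ and $\alpha>\max(\frac12,1-L)$, $\alpha\neq1$. As $r\uparrow1$,
\[
\frac{\log\big(-\log\P[\,|n_L(r)-\mu|\ge N^\alpha]\big)}{\log N}\longrightarrow\begin{cases}\min(2\alpha-1,\ \alpha-1+L),&\alpha<1,\\ 2\alpha-1,&\alpha>1.\end{cases}
\]
\end{corollary}

We do not have a closed formula for $I_L$ when $L\neq1$, apart from its flat part. Its exact behavior near $y=1$ is given in \eqref{eq:nearone}.

\subsection{Related works}

\subsubsection{The planar law}
Jancovici, Lebowitz and Manificat \cite{JLM} predicted a piecewise linear exponent for charge fluctuations in a Coulomb gas. For the Gaussian entire function the law was established in \cite{ST,Kr,NSV}, and Tsirelson \cite{Ts} obtained moderate deviations for smooth statistics of its zeros. In the hyperbolic case $L=1$ the exponent is $2\alpha-1$ throughout \cite{MW}. Corollary~\ref{cor:jlm} shows that this persists exactly for $L\ge1$. For $L<1$ the exponent jumps at $\alpha=1$, and for $\frac12<L<1$ it also has a corner at $\alpha=L$.

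\subsubsection{The determinantal case}
The function $I_1$ is computed in \cite{MW} in terms of the dilogarithm. Ai, Fang and Hou \cite{AFH} recently proved a large deviation principle for the same process in long windows of the half-plane. These works use the determinantal structure.

\subsubsection{Excess versus deficit}
Mor Waknin \cite{MW} compared \eqref{eq:MW} with the hole probability and argued heuristically that for $L<1$ a deficit should be much more likely than an excess. The theorems above prove this and locate the scale where the asymmetry begins. A large constant term already drives the lower bound for the hole probability in \cite{BNPS}. The crossover in \eqref{eq:deficit} resembles the one found by Nagaev \cite{Na} for sums with heavy tails.

\subsubsection{Tails of the limit law}
For $L<\frac12$ the limit law in \cite{BN} is a weighted sum of exponential variables. Its tails, computed in \cite[Theorem~2]{BN}, already display the constant $B_L$ and the linear rate in \eqref{eq:deficit}. Theorem~\ref{thm:mod} shows that they govern $n_L(r)$ itself all the way to $\Delta=o(\mu)$.

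\subsubsection{Methods}
We replace $n_L(r)$ by its average $W$ over a small independent perturbation of $f_L$. As in Nevanlinna theory, Jensen's formula bounds the error. For this bound we sample at equally spaced points, an idea taken from \cite{BNPS}. The gradient of $W$ is explicit, and with the Bou\'e--Dupuis formula \cite{BD} this shows that $W$ has Gaussian moderate deviations once the lowest Fourier modes are fixed (Proposition~\ref{prop:key}). All non-Gaussian behavior comes from those modes. The rate function $I_L$ is obtained by a block argument in the tradition of \cite{DV,BrD}. Since the spectral density is unbounded for $L<1$, we optimize over the low modes instead of approximating them.

\subsection{Notation}
\begin{itemize}
\item[--] Positive constants $c,C$ depend on $L$ and on the indicated subscripts. The relations $\lesssim$ and $\simeq$ hold up to such constants. We write $X\sim Y$ if $X/Y\to1$, and $X\ll Y$ if $X/Y\to0$. We always take $r$ close to $1$.
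\item[--] A function on the circle $z=re^{ix/N}$ is viewed as a function of $x\in[0,2\pi N]$. We write $\av X$ for its average, $\|X\|^2=\av{|X|^2}$, $D=-i\,d/dx$, and $e_k(x)=e^{ikx/N}$.
\item[--] If $X$ is the restriction of a function analytic in the closed disk, $n(X)$ is the number of its zeros there. When $X$ does not vanish on the circle, $n(X)=N\av{\re(DX/X)}$.
\item[--] $F=N^{-L/2}f_L(re^{ix/N})=\sum_k\sqrt{w_k}\,\xi_ke_k$, where $w_k=N^{-L}a_k^2r^{2k}$. Thus $n_L(r)=n(F)$, $\sum w_k=1$, $\sum kw_k=\mu$, and
\begin{equation}\label{eq:w}
w_k\simeq\frac1N\Big(\frac{k+1}N\Big)^{L-1}\Big(1-\frac1N\Big)^k .
\end{equation}
If $k/N\to\lambda>0$, then $Nw_k\to\rho(\lambda)=\lambda^{L-1}e^{-\lambda}/\Gamma(L)$. For $L<1$ the $w_k$ decrease, with $w_0=N^{-L}$ and $w_1\le Lw_0$.
\end{itemize}
We often use the following case of Chebyshev's inequality: if $0\le q_k\le q$, then
\begin{equation}\label{eq:chi2}
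\P\Big[\sum q_k|\xi_k|^2\ge y\Big]\le\exp\Big(\frac{\sum q_k}{q}-\frac y{2q}\Big).
\end{equation}

\section{Smoothing the number of zeros}

For $\sigma>0$, $m\ge0$ and $u,u'\in\mathbb C$, define the smooth function
\[
\phi_{\sigma,m}(u,u')=me^{-|u|^2/\sigma}+\big(1-e^{-|u|^2/\sigma}\big)\re(u'/u).
\]

\begin{lemma}\label{lem:mean}
Let $G=\sum_{k\ge0}\sqrt{q_k}\,\xi_ke_k$ with $q_k$ decaying exponentially, and put $\sigma=\sum q_k>0$ and $m=\sum kq_k/(N\sigma)$. For a deterministic $X$, analytic in the closed disk,
\[
\E\,n(X+G)=N\av{\phi_{\sigma,m}(X,DX)}.
\]
The derivative of the right-hand side at $X$ in a direction $Y$ equals $2N\re\av{\Gamma(X)\overline Y}$, where
\begin{equation}\label{eq:Gamma}
\Gamma(X)=\sigma^{-1}e^{-|X|^2/\sigma}(DX-mX).
\end{equation}
\end{lemma}

\begin{proof}
At a fixed point $x$, the variable $DG-mG$ is centered and independent of $G$. Averaging over circles gives $\E(X+G)^{-1}=X^{-1}\P[|G|<|X|]$. Therefore
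\[
\E\,\frac{DX+DG}{X+G}=m+\frac{DX-mX}{X}\big(1-e^{-|X|^2/\sigma}\big),
\]
and the first formula follows by Fubini's theorem. The term $Nm\langle e^{-|X|^2/\sigma}\rangle$ contributes the part $-mX$ of \eqref{eq:Gamma}. The other term is $\frac1{2\pi}$ times the integral of the form $(1-e^{-|u|^2/\sigma})\,d\arg u$ along the closed curve $X$. The exterior derivative of this form is $2\sigma^{-1}e^{-|u|^2/\sigma}$ times the area form. Its variation is thus $2N\sigma^{-1}\langle e^{-|X|^2/\sigma}\im(\overline YX')\rangle$, and $\im(\overline YX')=\re(\overline Y DX)$.
\end{proof}

Let $0<\tau\le1$ and let $\widetilde F$ be an independent copy of $F$. The \emph{smoothed count} is
\[
W=W_\tau(r)=\E\big[n(F+\sqrt\tau\widetilde F)\,\big|\,F\big]=W(F),\qquad W(X):=N\av{\phi_{\tau,\mu/N}(X,DX)}.
\]
Since $F+\sqrt\tau\widetilde F$ has the law of a multiple of $F$, we have $\E W=\mu$. To compare $W$ with $n_L$ we need a bound on small values.

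\begin{lemma}\label{lem:sample}
Let $X$ be a deterministic continuous function plus $\sum\sqrt{q_k}\,\xi_ke_k$, where $q_k\ge q/M$ for $M$ consecutive values of $k$. For measurable $\varphi\ge0$ on $\mathbb C$,
\[
\log\E\, e^{M\av{\varphi(X)}}\le\frac M{\pi q}\int_{\mathbb C}(e^{\varphi}-1).
\]
\end{lemma}

\begin{proof}
In law $X=X_0+G$, where $G=\sqrt{q/M}\sum\xi_ke_k$ runs over these $M$ modes and $X_0$ is independent of $G$. For each $x$, the values of $G$ at the points $x_j=x+2\pi Nj/M$, $0\le j<M$, are independent with variance $q$. Now $M\av{\varphi(X)}$ is the average over $x$ of $\sum_j\varphi(X(x_j))$. Condition on $X_0$, apply Jensen's inequality to this average, and use $\E e^{\varphi(u+\sqrt q\xi_0)}\le1+(\pi q)^{-1}\int(e^\varphi-1)$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $0<\ell\le\frac14$ and $r_\pm=re^{\pm\ell/N}$. For all $A\ge1$ and $y>0$,
\[
W_\tau(r_-)-y\le n_L(r)\le W_\tau(r_+)+y
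\]
outside an event of probability at most $\exp(-A\ell y+C_A\tau N)$. The values of $N$ and $\mu$ at $r_\pm$ differ from those at $r$ by factors $1+O(\ell)$.
\end{lemma}

\begin{proof}
Let $J(r)$ be the circular mean of $\log|f_L|$. Let $J_\tau(r)$ be the conditional expectation, given $f_L$, of the same mean for $f_L+\sqrt\tau\widetilde f_L$. By Jensen's formula both are convex in $\log r$, with slopes $n_L(r)$ and $W_\tau(r)$. Moreover
\[
J_\tau-J=R:=\av{\chi(|F|^2/\tau)}\ge0,\qquad \chi(a)=\frac12\int_a^\infty e^{-t}\,\frac{dt}t .
\]
Hence
\begin{align*}
\tfrac\ell N\, n_L(r)&\le J(r_+)-J(r)\le J_\tau(r_+)-J_\tau(r)+R(r)\le\tfrac\ell N\,W_\tau(r_+)+R(r),\\
\tfrac\ell N\,W_\tau(r_-)&\le J_\tau(r)-J_\tau(r_-)\le J(r)-J(r_-)+R(r)\le\tfrac\ell N\, n_L(r)+R(r).
\end{align*}
Since $e^{\chi(a)}\simeq a^{-1/2}$ near $0$, the function $e^\chi-1$ is integrable on $(0,\infty)$. Lemma~\ref{lem:sample}, applied to $\lceil AN\rceil$ modes starting at $\lceil N\rceil$, gives $\log\E e^{ANR(r)}\le C_A\tau N$. Chebyshev's inequality finishes the proof.
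\end{proof}

\section{Conditioning on the low modes}

Let $K\ge0$ be an integer with $K=o(N)$. Write $F=h+g$, where $h$ consists of the modes $k<K$, and put
\[
p=\sum_{k<K}w_k\simeq\Big(\frac KN\Big)^L,\qquad \bar w=\max_{k\ge K}w_k,\qquad \sigma=1+\tau-p,\qquad Z=\sigma\av{1-e^{-|h|^2/\sigma}} .
\]
Then $Z\simeq\av{\min(1,|h|^2)}$ and $\|h\|^2-\av{|h|^4}\le Z\le\|h\|^2$. In particular $\E Z=p+O(p^2)$.

Apply Lemma~\ref{lem:mean} with $G=g+\sqrt\tau\widetilde F$. Its variance is $\sigma$ and its mean frequency is $\bar\mu=\sigma^{-1}\big((1+\tau)\mu-\sum_{k<K}kw_k\big)\sim\mu$. The term $N\av{\phi_{\sigma,0}(h,Dh)}$ is the mean number of zeros of $h$ plus a Gaussian constant, so it lies in $[0,K]$. Using $\E W=\mu$, we get
\begin{equation}\label{eq:condmean}
\E[W\mid h]=\bar\mu\av{e^{-|h|^2/\sigma}}+O(K)=\mu+\frac{\bar\mu}\sigma(\E Z-Z)+O(K).
\end{equation}
The fluctuations around this value are governed by $V=\Var W(g)$. The next lemma is proved in Appendix~\ref{app:var}.

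\begin{lemma}\label{lem:var}
We have $V\le C_\tau v$. If $\tau\to0$, then $V\sim v$ for $L>\frac12$. If $\tau\to0$ and $K\to\infty$, then $V\sim\frac N{4\pi}\log\frac NK$ for $L=\frac12$, and $V\simeq N^{2-2L}K^{2L-1}$ for $L<\frac12$.
\end{lemma}

For $s>0$ let $\G=\{\|Dh\|\le s\}$. If $K=0$ this is the sure event. Otherwise \eqref{eq:w} and \eqref{eq:chi2} give
\begin{equation}\label{eq:good}
\P[\G^c]\le\exp\big(K-cs^2N(N/K)^{1+L}\big).
\end{equation}

\begin{proposition}\label{prop:key}
Let $s,\tau,K$ depend on $r$ in such a way that
\begin{equation}\label{eq:A}
s^3\ll\tau\le1\qquad\text{and}\qquad sN\bar w\sqrt{\log(1/s)}\to0 .
\end{equation}
Fix $b\in\R$ and $\eta>0$. For $r$ close to $1$, everywhere on $\G$,
\[
\Big|\log\E\big[e^{bs(W-\E[W\mid h])}\,\big|\,h\big]-\tfrac12b^2s^2V\Big|\le\eta s^2(V+N)+C_{b,\eta}\,s^2N^2\bar w\,Z .
\]
\end{proposition}

We use the Bou\'e--Dupuis formula \cite{BD} in the form proved in \cite[Theorem~1.1]{HW}. Let $B$ be a finite-dimensional complex Brownian motion on $[0,2]$, with $\E|B_k(t)|^2=t$. If $\Phi(B)$ and $e^{\Phi(B)}$ are integrable, then
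\begin{equation}\label{eq:BD}
\log\E e^{\Phi(B)}=\sup_u\Big\{\E\,\Phi\Big(B+\int_0^\cdot u_t\,dt\Big)-H\Big\},\qquad H=\|u\|_\bullet^2:=\E\int_0^2|u_t|^2dt ,
\end{equation}
where $u$ runs over progressively measurable processes with $H<\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $h$ with $\|Dh\|\le s$. We may assume that $g$ has finitely many modes. Indeed, the estimates below are uniform in a truncation at any level above $2N$. The truncation can then be removed, because $W(X)$ is continuous in $(X,DX)\in L^2\times L^2$ and $|W(X)|\le C_\tau N(1+\|DX\|)$.

We reveal $g$ in two stages. Call a mode $k\ge K$ \emph{active} during $I_k=[0,1]$ if $k<N$, and during $I_k=[1,2]$ if $k\ge N$. For a control $u$ set
\[
Y_t=\sum_{k\ge K}\sqrt{w_k}\,e_k\int_{I_k\cap[0,t]}dB_k,\qquad U_t=\sum_{k\ge K}\sqrt{w_k}\,e_k\int_{I_k\cap[0,t]}u_{t',k}\,dt',\qquad X_t=h+Y_t+U_t .
\]
Then $Y_2$ has the law of $g$. By Cauchy--Schwarz and \eqref{eq:w},
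\begin{equation}\label{eq:U}
\E\|U_t\|^2\le\bar wH,\qquad \E\|DU_t\|^2+\E\|D^2U_t\|^2\le CH/N .
\end{equation}

Let $\sigma_t$ and $m_t$ be the parameters of Lemma~\ref{lem:mean} for the remaining noise $Y_2-Y_t+\sqrt\tau\widetilde F$, and let $\Gamma_t$ be the corresponding map \eqref{eq:Gamma}. We have $m_t\le C$. Also $\sigma_t\ge c$ for $t\le\frac32$, and on $[1,2]$ the function $\sigma_t$ decreases linearly to $\tau$, with slope at most $-c$. Define the vector $\gamma_t(X)$ by
\[
\gamma_{t,k}(X)=N\sqrt{w_k}\av{\Gamma_t(X)\overline{e_k}}\quad\text{for active }k,\qquad \gamma_{t,k}(X)=0\quad\text{otherwise}.
\]
The function $\E W(X+Y_2-Y_t)$ solves the backward heat equation, and its gradient is given by Lemma~\ref{lem:mean}. It\^o's formula therefore yields
\[
V=2\|\gamma(Y)\|_\bullet^2,\qquad \E W(X_2)-\E W(h+g)=2\re\,(\gamma(X),u)_\bullet ,
\]
where $(\cdot,\cdot)_\bullet$ is the scalar product associated with $\|\cdot\|_\bullet$. By \eqref{eq:BD}, the logarithm in the proposition equals
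\begin{equation}\label{eq:sup}
\sup_u\big\{2bs\re\,(\gamma(X),u)_\bullet-H\big\}.
\end{equation}

\begin{claim}\label{cl:stab}
For each small fixed $\beta>0$, uniformly in $u$ and $h$,
\[
s^2\|\gamma(X)-\gamma(Y)\|_\bullet^2\le C\beta^{1/4}s^2N+C_\beta s^2N^2\bar wZ+o(H+s^2N).
\]
\end{claim}

Assume the claim. Replacing $\gamma(X)$ by $\gamma(Y)$ inside \eqref{eq:sup} causes an error of at most
\[
\eta H+\eta^{-1}b^2s^2\|\gamma(X)-\gamma(Y)\|_\bullet^2\le2\eta H+\eta s^2N+C_{b,\eta}s^2N^2\bar wZ ,
\]
provided we take first $\beta$ small and then $r$ close to $1$. The process $\gamma(Y)$ does not depend on $u$ and is itself an admissible control. Hence
\[
\sup_u\big\{2bs\re\,(\gamma(Y),u)_\bullet-(1\pm2\eta)H\big\}=\frac{b^2s^2V}{2(1\pm2\eta)} ,
\]
and the proposition follows after adjusting $\eta$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:stab}]
We split the time interval in two, and drop the index $t$.

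\emph{Times with $\sigma_t\ge\beta$.} From \eqref{eq:Gamma},
\[
|\Gamma(X)-\Gamma(Y)|\le C_\beta\big(|Dh+DU|+(1+|DY|)\min(1,|h|+|U|)\big).
\]
At each point $DY$ is Gaussian with bounded variance. Since $h$ is fixed, the part containing $\min(1,|h|)$ has mean square $O(Z)$. For the part containing $\min(1,|U|)$, we distinguish whether or not $|DY|^2\le C\log\frac1s$. With \eqref{eq:U} this gives
\[
\E\|\Gamma(X)-\Gamma(Y)\|^2\le C_\beta\big(s^2+H/N+Z+\bar wH\log\tfrac1s\big).
\]
By Parseval's identity, $|\gamma(X)-\gamma(Y)|^2\le N^2\bar w\|\Gamma(X)-\Gamma(Y)\|^2$. In view of \eqref{eq:A}, these times contribute at most $C_\beta s^2N^2\bar wZ+o(H+s^2N)$.

\emph{Times with $\sigma_t<\beta$.} Here $t\ge\frac32$, so the active modes satisfy $k\ge N$ and $w_k\le CN^{-1}(1+k^2/N^2)^{-1}$. The multiplier $(1+\lambda^2)^{-1}$ is convolution on $\R$ with $\kappa(x)=\frac12e^{-|x|}$. Put $\omega=e^{-|X|^2/(2\sigma_t)}$, so that $|\Gamma(X)|\le C\sigma_t^{-1}\omega\,(|DX|+\sqrt{\sigma_t})$. Using $2aa'\le a^2+a'^2$ and the symmetry of $\kappa$,
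\[
|\gamma(X)|^2\le CN\av{|\Gamma(X)|\cdot\kappa*|\Gamma(X)|}\le CN\sigma_t^{-2}\av{\omega\cdot\kappa*\big(\omega|DX|^2+\sigma_t\big)} .
\]
Let $P$ be $\re X$ or $\im X$, and let $\mathcal E(y)=\int_0^ye^{-z^2/(2\sigma_t)}dz$. Then $\omega P'^2\le(\mathcal E(P))'P'$ and $|\mathcal E|\le C\sqrt{\sigma_t}$. Integrating by parts, with $|\kappa'|\le\kappa$, gives $\kappa*(\omega P'^2)\le C\sqrt{\sigma_t}\,\kappa*(|P'|+|P''|)$. Thus
\begin{equation}\label{eq:sing}
|\gamma(X)|^2\le CN\sigma_t^{-3/2}\av{\omega\cdot\kappa*\big(1+|DX|+|D^2X|\big)} .
\end{equation}

Put $y=s^2+H/N$. As $t\ge\frac32$, Lemma~\ref{lem:sample} applies to $h+Y_t$ with $M=\lfloor N\rfloor$, $q=c$ and $\varphi(z)=e^{-|z|^2/(2\sigma_t)}$. The inequality contained in \eqref{eq:BD} then gives $M\,\E\av\omega\le H+CM\sigma_t$, so $\E\av\omega\le C(\sigma_t+y)$.

Now insert $X=Y+(h+U)$ into the derivatives in \eqref{eq:sing}, and recall that $\omega\le1$. For the terms $1$, $|DY|$ and $|D^2Y|$ use H\"older's inequality with exponents $\frac43$ and $4$. For the others use Cauchy--Schwarz, \eqref{eq:U} and $\|D^2h\|\le\|Dh\|\le s$. Since $y\ge s^2$, we obtain
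\[
\E|\gamma(X)|^2\le CN\sigma_t^{-3/2}\big((\sigma_t+y)^{3/4}+\sigma_t+y\big)\le CN\sigma_t^{-3/2}\big(\sigma_t^{3/4}+s^{-1/2}y\big).
\]
Taking $h=0$ and $u=0$ shows that $\gamma(Y)$ obeys the same bound. Integrating over $\tau\le\sigma_t<\beta$, we see that these times contribute at most
\[
C\beta^{1/4}s^2N+C(s^3/\tau)^{1/2}(s^2N+H).
\]
This proves the claim, by \eqref{eq:A}.
\end{proof}

\section{Proof of Theorem \ref{thm:mod}}

\subsection{Reduction to the smoothed count}
It is enough to prove \eqref{eq:excess} and \eqref{eq:deficit} for $W_\tau(r)$ in place of $n_L(r)$, whenever $\tau\simeq\eps^{5/2}$. Indeed, use Lemma~\ref{lem:compare} with $\ell=\eta\eps$ and $y=\eta\Delta$. The exceptional event has probability at most $\exp(-cA\eta^2\eps^2N+o(\eps^2N))$ for every $A$, whereas the right-hand sides of \eqref{eq:excess} and \eqref{eq:deficit} are $O(\eps^2N)$. Passing to $r_\pm$ moves the mean by $O(\eta\Delta)$, so it changes these right-hand sides by a factor $1+O(\eta)$. Finally let $\eta\downarrow0$.

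In each case below we choose $K$ and $0<s\lesssim\eps$, and put $a=s\Delta$. We check \eqref{eq:A}, whose first half is automatic, together with
\begin{equation}\label{eq:B}
\begin{gathered}
a\to\infty,\qquad K\ll\Delta,\qquad s^2(V+N)\lesssim a,\\ s^2N^2\bar wp+sNp^2\ll a,\qquad -\log\P[\G^c]\gg a+sNp .
\end{gathered}
\end{equation}
Then \eqref{eq:condmean} and Proposition~\ref{prop:key} give, on $\G$ and for fixed $b\neq0$ and $\eta>0$,
\begin{equation}\label{eq:master}
\log\E\big[e^{bs(W-\mu)}\,\big|\,h\big]=\lambda(p-Z)+\tfrac12b^2s^2V+O(\eta a),\qquad \lambda\sim bs\mu .
\end{equation}
This stands for an upper and a lower bound, with the deterministic values $\lambda=bs\bar\mu/\sigma\mp C_{b,\eta}s^2N^2\bar w$ respectively.

We also use the one-sided G\"artner--Ellis theorem (see the proof of \cite[Theorem~2.3.6]{DZ}). Suppose that $a^{-1}\log\E[e^{ba\zeta};\G]\to\Lambda(b)$ for all $b>0$, where $\Lambda(b)$ is a positive multiple of a power $b^\gamma$, $\gamma>1$. Then for $y>0$,
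\begin{equation}\label{eq:GE}
a^{-1}\log\P[\zeta\ge y,\ \G]\to-\sup_{b>0}\,(by-\Lambda(b)).
\end{equation}

\subsection{Both tails for $L\ge1$}
Take $K=0$ and $s=\Delta/v\simeq\eps$. Then $\bar w\simeq1/N$, $V\sim v$ and $p=Z=0$, so \eqref{eq:A} and \eqref{eq:B} hold. By \eqref{eq:master}, $\log\E e^{bs(W-\mu)}\sim b^2a/2$ for all $b\ne0$. Hence both tails have rate $a/2=\Delta^2/(2v)$. This is the assertion, because $s_*v\gtrsim N\gg\Delta$.

\subsection{Excess for $\frac12\le L<1$}
Let $v_\Delta=v$ if $L>\frac12$, and $v_\Delta=\frac N{2\pi}\log\frac1\eps$ if $L=\frac12$. Take
\[
s=\Delta/v_\Delta,\qquad K=\big\lceil Ns^2\log^{3/2}\tfrac1s\big\rceil .
\]
Since $v_\Delta\lesssim v$, we have $a\to\infty$ and $K\to\infty$. Lemma~\ref{lem:var} gives $V\sim v_\Delta$. Further,
\[
sN\bar w\simeq s^{2L-1}\big(\log\tfrac1s\big)^{-\frac32(1-L)},\qquad K\lesssim Np\simeq Ns^{2L}\big(\log\tfrac1s\big)^{\frac32L}\ll\Delta .
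\]
Together with \eqref{eq:good} this gives \eqref{eq:A} and \eqref{eq:B}, and also $\lambda p=o(a)$. For $b>0$ we have $\lambda(p-Z)\le\lambda p$ always, and $\lambda(p-Z)\ge-\lambda p$ with probability at least $\frac12$. So $\log\E[e^{bs(W-\mu)};\G]\sim b^2a/2$, and \eqref{eq:GE} gives the rate $\Delta^2/(2v_\Delta)$, as required.

\subsection{Excess for $L<\frac12$}
Put $l=\log\frac1\eps$, and take
\[
a=N\eps^{1/L},\qquad s=a/\Delta,\qquad K=\lceil al^2\rceil .
\]
The assumption $\Delta\gg\sqrt v$ means that $a\to\infty$. We have $s\mu=N^La^{1-L}$ and
\[
sN\bar w\simeq l^{2L-2},\qquad p\simeq\eps l^{2L},\qquad s^2V\simeq s^2N^2\bar wp\simeq al^{4L-2},\qquad s^2N\Big(\frac NK\Big)^{1+L}\simeq\frac{a}{\eps^3l^{2+2L}} .
\]
So \eqref{eq:A} and \eqref{eq:B} hold, and $s^2V=o(a)$. It remains to integrate \eqref{eq:master} over $h$.

\begin{claim}\label{cl:Z}
If $b>0$ and $\lambda\sim bs\mu$, then $\log\E e^{-\lambda Z}=-\sum_{k<K}\log(1+\lambda w_k)+o(a)$.
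\end{claim}

\begin{proof}
The lower bound follows from $Z\le\|h\|^2$. For the upper bound put $\beta=\sqrt\eps$ and $q=(1-\beta)\lambda/K$, and note that $\sigma(1-e^{-y/\sigma})\ge(1-\beta)\min(y,\beta)$ for $y\ge0$. Let $h_j=h(2\pi Nj/K)$, $0\le j<K$. The covariance matrix $\Sigma$ of these values is circulant, with eigenvalues $Kw_k$ and diagonal entries $p$. Jensen's inequality over translations, as in Lemma~\ref{lem:sample}, gives
\[
\E e^{-\lambda Z}\le\E\prod_j\big(e^{-q|h_j|^2}+e^{-q\beta}\big)=\sum_{S\subset\{0,\dots,K-1\}}\frac{e^{-q\beta|S|}}{\det(I+q\Sigma_{S^c})} ,
\]
where $\Sigma_{S^c}$ is the principal submatrix. By the Fischer and Hadamard inequalities, $\det(I+q\Sigma)\le(1+qp)^{|S|}\det(I+q\Sigma_{S^c})$. Hence
\[
\E e^{-\lambda Z}\le\big(1+(1+qp)e^{-q\beta}\big)^K\prod_{k<K}\big(1+(1-\beta)\lambda w_k\big)^{-1}.
\]
Here $q\simeq\eps^{-1}l^{-2}$, so the first factor is $e^{o(a)}$. Removing $\beta$ from the product costs at most $e^{\beta\lambda p}=e^{o(a)}$.
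\end{proof}

For $1\ll k<K$ we have $\lambda w_k\sim b\,(k/a)^{L-1}/\Gamma(L)$, and $K/a\to\infty$. By dominated convergence,
\[
\frac1a\sum_{k<K}\big(\lambda w_k-\log(1+\lambda w_k)\big)\to\Lambda(b)=\Big(\frac b{\Gamma(L)}\Big)^{\frac1{1-L}}\int_0^\infty\big(y^{L-1}-\log(1+y^{L-1})\big)dy .
\]
The substitution $z=y^{L-1}$ and an integration by parts show that the integral equals $\pi/\sin\frac{\pi L}{1-L}$. The event $\G^c$ contributes at most $e^{\lambda p}\P[\G^c]=o(1)$ to $\E e^{\lambda(p-Z)}$. So $a^{-1}\log\E[e^{bs(W-\mu)};\G]\to\Lambda(b)$. Since $\sup_b(b-\Lambda(b))=B_L$, the result follows from \eqref{eq:GE}.

\subsection{Deficit for $L<1$}\label{sec:def}
Take
\[
s=\min(\Delta/v,\ s_*),\qquad K=\big\lceil(\log N)^{1/(1-L)}\big\rceil ,
\]
so that the right-hand side of \eqref{eq:deficit} is $a-s^2v/2\simeq a$. By \eqref{eq:buckley}, $s_*^2v\ge c$. Hence $a\to\infty$, and in particular $s\ge1/N$ and $\eps N^L=s_*\Delta\to\infty$. Also $sN\bar w\lesssim1/\log N$, which gives \eqref{eq:A}.

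Let $v_0=N^2\sum_{k<K}w_k^2$, so that $N^2\bar wp\le v_0\lesssim v$. For $L\ge\frac12$ we have $v_0\ll v\sim V$. For $L<\frac12$ we have $V\lesssim v$ and $s^2v=O(1)$. In both cases
\[
s^2v_0=o(a),\qquad s^2V=s^2v+o(a).
\]
Finally $N^Lp^2\to0$. With \eqref{eq:good}, these facts give \eqref{eq:B}.

\emph{Upper bound.} Use \eqref{eq:master} with $b=-(1-\eta)$. Then $|\lambda|w_k\le1-\eta/2$ for all $k$, because $s\le s_*$. Therefore
\[
\log\E e^{|\lambda|(Z-p)}\le\sum_{k<K}\big(-\log(1-|\lambda|w_k)-|\lambda|w_k\big)\le C_\eta s^2v_0=o(a).
\]
Chebyshev's inequality gives $-\log\P[W\le\mu-\Delta]\ge a-s^2v/2-O(\eta a)$.

\emph{Lower bound.} Passing to a subsequence, assume that $sv/\Delta\to\vartheta\in[0,1]$. Then $a-s^2v/2\sim(1-\vartheta/2)a$. If $\vartheta<1$, then $s=s_*$ and $a=\eps N^L$. We impose the condition
\[
0\le|\xi_0|^2-(1-\vartheta)a\le1 .
\]
It has probability at least $\frac12e^{-(1-\vartheta)a}$, and it gives $w_0|\xi_0|^2=(1-\vartheta+o(1))\eps$. Recall that $v_0\ll\Delta^2$ and $p^2\ll\eps$. So, with probability tending to one, the other low modes are such that $\G$ holds and
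\[
\|h\|^2=p+(1-\vartheta+o(1))\eps,\qquad \av{|h|^4}=o(\eps).
\]
For such $h$, \eqref{eq:condmean} gives $\E[W\mid h]=\mu-(1-\vartheta+o(1))\Delta$, and $s^2N^2\bar wZ=o(a)$.

Put $\zeta=(\E[W\mid h]-W)/\Delta$. By Proposition~\ref{prop:key}, $a^{-1}\log\E[e^{ba\zeta}\mid h]\to\vartheta b^2/2$ for all real $b$, uniformly in these $h$. Hence $\P[\zeta\ge\vartheta-\eta\mid h]\ge e^{-(\vartheta/2+o(1))a}$. This follows from \eqref{eq:GE} if $\vartheta>0$, and from Chebyshev's inequality if $\vartheta=0$. Altogether,
\[
\P[W\le\mu-(1-2\eta)\Delta]\ge e^{-(1-\vartheta/2+o(1))a}.
\]
Replace $\Delta$ by $\Delta/(1-2\eta)$ and let $\eta\downarrow0$. The proof of Theorem~\ref{thm:mod} is complete. \qed

\section{Proof of Theorem \ref{thm:deficit}}

Take $K$ as in Section~\ref{sec:def}. We first show that for all $\eta,M>0$ and $r$ close to $1$,
\begin{equation}\label{eq:approx}
\P\Big[\,\Big|\frac{n_L(r)}\mu-\av{e^{-|h|^2}}\Big|>\eta\Big]\le e^{-MN^L}.
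\end{equation}

Fix $\tau$ and take $s=s_*$. Then \eqref{eq:A} holds, and $-\log\P[\G^c]\gg N^L$ by \eqref{eq:good}. Since $V\le C_\tau v$ and $Z\le2$, both $s^2(V+N)$ and $s^2N^2\bar wZ$ are $o(N^L)$. Apply Proposition~\ref{prop:key} with large $|b|$, and then \eqref{eq:condmean}. We find that
\[
\big|W/\mu-\langle e^{-|h|^2}\rangle\big|\le C\tau
\]
outside an event of probability $e^{-2MN^L}$.

We use this at the radii $r_\pm$, with the same $K$. The corresponding low parts satisfy $\|h_\pm-h\|\le C\ell\|h\|$. By \eqref{eq:chi2}, $\|h\|^2\le5M$ outside an event of probability $e^{-2MN^L}$. Choose first $\ell$ and then $\tau$ small. Lemma~\ref{lem:compare}, with threshold $\eta\mu/4$ and $A=1$, then has an exceptional event of probability $e^{-c'N}$ for some $c'>0$. This proves \eqref{eq:approx}.

Put $b_0=N^{-L}|\xi_0|^2$ and $b_1=\|h\|^2-b_0$. These variables are independent.

\emph{Lower bound.} The event $\{b_0\ge\log\frac1{y-2\eta},\ b_1\le2p\}$ has probability at least $\frac12(y-2\eta)^{N^L}$. On it, $\langle e^{-|h|^2}\rangle\le e^{-b_0}+\sqrt{b_1}\le y-\eta$. Now use \eqref{eq:approx} with $M$ large.

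\emph{Upper bound.} By Jensen's inequality, $\langle e^{-|h|^2}\rangle\ge e^{-b_0-b_1}$. So, outside the event in \eqref{eq:approx},
\begin{equation}\label{eq:b}
n_L(r)\le y\mu\quad\Longrightarrow\quad b_0+b_1\ge\log\frac1{y+\eta}.
\end{equation}
On the other hand, $b_0+b_1/L\le N^{-L}\sum_{k<K}|\xi_k|^2$ and $K=o(N^L)$. Thus for $z>0$,
\begin{equation}\label{eq:b2}
\P[b_0+b_1/L\ge z]\le e^{-(z-o(1))N^L}.
\end{equation}
As $L<1$, \eqref{eq:b} and \eqref{eq:b2} give the upper bound.

By \eqref{eq:b}, \eqref{eq:b2} and the lower bound, conditionally on $n_L(r)\le y\mu$ we have
\[
b_0+b_1\ge\log\tfrac1y-o(1),\qquad b_0+b_1/L\le\log\tfrac1y+o(1)
\]
with probability tending to one. This forces $b_1\to0$ and $b_0\to\log\frac1y$. Since $f_L(0)=\xi_0$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:ldp}}

We write $\P_N$ to indicate the value of the real parameter $N$. The main step builds a deviation on a long circle from deviations on a shorter one.

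\begin{proposition}\label{prop:glue}
Fix $\tau$, a sign $\pm$, and numbers $y_1,y_2\in\R$ and $I_1,I_2\ge0$. Suppose that there are arbitrarily large $T$ for which $\P_T[\pm W\ge y_iT]\ge e^{-I_iT}$ holds for both $i=1,2$. Then for every $\eta>0$ and all large $N$,
\[
\P_N\Big[\pm W\ge\Big(\frac{y_1+y_2}2-\eta\Big)N\Big]\ge\exp\Big(-\Big(\frac{I_1+I_2}2+\eta\Big)N\Big).
\]
\end{proposition}

We first deduce the theorem.

\subsection{Existence of the rate function}
Let $\overline I(y)$ and $\underline I(y)$ be the upper and lower limits of $-N^{-1}\log\P[n_L(r)\ge yN]$, for $y>0$. Both are nondecreasing.

To see that they are finite, fix $\lambda>0$ and let $k=\lfloor\lambda N\rfloor$ and $X=Ae_k+F$. By H\"older's inequality,
\[
\E\Big|\frac{n(X)-k}N\Big|\le\E\av{\frac{|DF-(k/N)F|}{|X|}}\le C_\lambda\big(\E|A+\xi_0|^{-3/2}\big)^{2/3},
\]
which is small for large $A$, uniformly in $N$. The law of $X$ has a density with respect to that of $F$, with second moment $e^{2A^2/w_k}=e^{O(N)}$. So by Cauchy--Schwarz,
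\begin{equation}\label{eq:finite}
\P[\,|n_L(r)/N-\lambda|<\eta]\ge\exp(-C_{\lambda,\eta}N).
\end{equation}

Next suppose that $\P[n_L(r)\ge y_iN]\ge e^{-I_iN}$ for $i=1,2$, along a common sequence. We claim that
\begin{equation}\label{eq:mid}
\overline I(y)\le\frac{I_1+I_2}2\qquad\text{for all }y<\frac{y_1+y_2}2 .
\end{equation}
Use Lemma~\ref{lem:compare} with $\ell=\eta$ and threshold $\eta N$. Choosing $A$ large and then $\tau$ small makes the exceptional probability less than $e^{-(I_1+I_2+1)N}$. The hypothesis thus passes to $W_\tau(r_+)$, with $y_i$ and $I_i$ changed by $O(\eta)$. Proposition~\ref{prop:glue} gives a lower bound for $W_\tau$ at all radii close to $1$. The inequality involving $r_-$ carries it back to $n_L(r)$. Letting $\eta\downarrow0$ proves \eqref{eq:mid}.

With $y_1=y_2$, \eqref{eq:mid} gives $\overline I(y-)\le\underline I(y)$. With $I_i>\overline I(y_i)$, it shows that $y\mapsto\overline I(y-)$ is midpoint convex. This function is also finite and monotone, hence convex and continuous. Therefore $\overline I=\underline I$ is a convex continuous function on $(0,\infty)$.

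The same argument, with the opposite sign, applies to $\P[n_L(r)\le yN]$. As $\mu\sim LN$, we obtain finite convex functions $I^+$ and $I^-$ on $(0,\infty)$ such that
\[
-N^{-1}\log\P[n_L(r)\ge y\mu]\to I^+(y),\qquad -N^{-1}\log\P[n_L(r)\le y\mu]\to I^-(y).
\]
Since $v\ll\mu^2$, the function $I^+$ vanishes on $(0,1]$ and $I^-$ vanishes on $[1,\infty)$. Put $I_L=I^++I^-$ and $I_L(0)=I_L(0+)$.

Apply Theorem~\ref{thm:mod} along sequences in which $\eps\downarrow0$ and $r\uparrow1$ sufficiently fast. We get, as $\eps\downarrow0$,
\begin{equation}\label{eq:nearone}
I_L(1+\eps)\sim\begin{cases}L^2\eps^2/(2c_L),&L>\frac12,\\ \pi\eps^2/(4\log\frac1\eps),&L=\frac12,\\ B_L\eps^{1/L},&L<\frac12,\end{cases}\qquad\quad I_L(1-\eps)\sim\frac{L^2\eps^2}{2c_L}\quad\text{for }L\ge1.
\end{equation}
By convexity, $I_L$ increases strictly to infinity on $[1,\infty)$, and for $L\ge1$ it decreases strictly on $(0,1]$. For $L<1$ it vanishes on $[0,1]$, by Theorem~\ref{thm:deficit}.

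The upper bound for closed sets follows from the two tail limits. The lower bound for an open interval follows by subtracting two tails of different exponential order. For this we use the strict monotonicity of $I_L$, or Theorem~\ref{thm:deficit} when $L<1$ and the interval lies in $(0,1)$. This proves Theorem~\ref{thm:ldp}. \qed

\subsection{Proof of Proposition \ref{prop:glue}}
Let $\eta$ be small. In this proof constants may depend on $\tau$, $y_i$ and $I_i$. The parameter $T$ is chosen large from the given sequence, and only afterwards does $N$ tend to infinity.

\emph{Step 1: a shift of frequencies.} There is $\nu>0$ such that $\Gamma(k+L)/k!\le(k+\nu)^{L-1}$ for all $k\ge0$. For $L\ge1$ take $\nu=L$ and use $(\log\Gamma)'(x)\le\log x$. For $L<1$ take $\nu=L/2$; this is Kershaw's inequality \cite{Ke}. With $\lambda_k=(k+\nu)/N$ it follows that
\begin{equation}\label{eq:twist}
Nw_k\le e^{\nu/N}\rho(\lambda_k)\qquad\text{for all }k\ge0 .
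\end{equation}
Let $F^\nu=e^{i\nu x/N}F=\sum\sqrt{w_k}\,\xi_ke^{i\lambda_kx}$. For $J\subset[0,2\pi N]$ put
\[
\Phi(X;J)=\frac1{2\pi}\int_J\phi_{\tau,L}(X,DX)\,dx,\qquad \|X\|_\HH^2=\|X\|^2+\|DX\|^2 .
\]
Then $W=\Phi(F^\nu;[0,2\pi N])+O(1)$, and $\Phi$ is unchanged when $X$ is multiplied by a unimodular constant. The functions $e^{-|u|^2/\tau}$ and $(1-e^{-|u|^2/\tau})/u$ are bounded and Lipschitz, so
\begin{equation}\label{eq:lip}
\begin{aligned}
|\Phi(X;J)-\Phi(Y;J)|&\le CN(1+\|DX\|)\,\|X-Y\|_\HH,\\ |\Phi(X;J)|&\le C\sqrt{N|J|}\,(1+\|DX\|).
\end{aligned}
\end{equation}
Put $I=I_1+I_2+2$. By \eqref{eq:chi2} there is $M$ such that $\P_N[\|DF^\nu\|>M]\le e^{-IN}$ for all large $N$. Let $\eta'=\eta/(C(1+M))$, with $C$ from \eqref{eq:lip}.

\emph{Step 2: finite range dependence.} Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\Theta_T(\lambda)=\Theta(\sqrt T\lambda)$. For any $N\ge T$ write $F^\nu=h+g$ in law, where $h$ and $g$ are independent and their $k$th modes have variances $w_k(1-\Theta_T^2(\lambda_k))$ and $w_k\Theta_T^2(\lambda_k)$.

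The $j$th derivative of $\sqrt\rho\,\Theta_T$ is at most $C_jT^{(j+1)/2}e^{-\lambda/4}$. So its inverse Fourier transform, and the first two derivatives of that transform, are at most $C_jT^{(j+1)/2}|x|^{-j}$. A smooth cutoff, with $j=9$, produces a smooth function $\psi$ supported in $|x|\le T^{3/4}$ such that
\[
|\widehat\psi(\lambda)-\sqrt{\rho(\lambda)}\,\Theta_T(\lambda)|\le CT^{-1}(1+\lambda^2)^{-1},\qquad\lambda\in\R .
\]
For $\lambda_k\ge T^{-1/2}$, Stirling's formula gives
\[
\big|\sqrt{Nw_k}-\sqrt{\rho(\lambda_k)}\big|\le C\sqrt{\rho(\lambda_k)}\Big(\frac1k+\frac{1+\lambda_k}N\Big)\le CT^{-1/4}(1+\lambda_k^2)^{-1}.
\]
Define $g^\circ=N^{-1/2}\sum_{k\in\mathbb Z}\widehat\psi(\lambda_k)\xi_ke^{i\lambda_kx}$, where for $k\ge0$ we use the same Gaussians as in $g$. The $k$th mode of $g-g^\circ$ has variance at most $CT^{-1/2}N^{-1}(1+\lambda_k^2)^{-2}$. By \eqref{eq:chi2}, for large $T$,
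\begin{equation}\label{eq:gg}
\P_N[\|g-g^\circ\|_\HH>\eta']\le e^{-IN}\qquad\text{for all }N\ge T .
\end{equation}

The functions $e^{i\lambda_kx}$, $k\in\mathbb Z$, form an orthogonal basis of $L^2[0,2\pi N]$. Hence, at distance at least $T^{3/4}$ from the endpoints, $g^\circ$ is the convolution of $\sqrt{2\pi}\,\psi$ with complex white noise on $[0,2\pi N]$. Let $J=[T^{3/4},2\pi T-T^{3/4}]$ and $J_j=J+2\pi Tj$ for $0\le j<\lfloor N/T\rfloor$. The restrictions of $g^\circ$ to the blocks $J_j$ are then i.i.d., and their common law does not depend on $N\ge T$.

\emph{Step 3: the best low modes on the short circle.} Take $N=T$. For a deterministic function $h'$ put
\[
P_i(h')=\P\big[\pm\Phi(h'+g^\circ;J)\ge(y_i-3\eta)T\big].
\]
By the hypothesis, \eqref{eq:lip} and \eqref{eq:gg}, we have $\E P_i(h)\ge\frac12e^{-I_iT}$ for large $T$. Let $\|\cdot\|_{*,N}$ denote the Cameron--Martin norm of $h$: its square is the sum of the squared moduli of the coefficients, each divided by its variance. For $N=T$ the field $h$ has at most $3\sqrt T$ modes, so $\E\exp((1-\eta)\|h\|_{*,T}^2)\le\eta^{-3\sqrt T}$. Consequently there are deterministic $h_1,h_2$, in the span of these modes, with
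\begin{equation}\label{eq:best}
(1-\eta)\|h_i\|_{*,T}^2-\log P_i(h_i)\le(I_i+\eta)T .
\end{equation}
Write $h_i=\sum_\lambda h_{i,\lambda}e^{i\lambda x}$ for $x\in\R$. The sum is over finitely many $\lambda>0$ with $\Theta_T(\lambda)<1$. Translation by $2\pi T$ multiplies $h_i$ by $e^{2\pi i\nu}$.

\emph{Step 4: gluing.} Now let $N\to\infty$. Let $\bar h$ equal $h_1$ on $[0,\pi N)$ and $h_2$ on $[\pi N,2\pi N]$, with derivatives taken piecewise. Consider the event that $\pm\Phi(\bar h+g^\circ;J_j)\ge(y_i-3\eta)T$ for every block $J_j$ contained in the $i$th half, $i=1,2$. The law of $g^\circ$ is invariant under unimodular factors. So by Step 2 this event has probability at least $(P_1(h_1)P_2(h_2))^{N/(2T)}$.

It remains to force $h$ to be close to $\bar h$. For each $\lambda$, expand the function
\[
\big(h_{1,\lambda}\mathbf 1_{[0,\pi N)}+h_{2,\lambda}\mathbf 1_{[\pi N,2\pi N]}\big)e^{i\lambda x}
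\]
in the basis $e^{i\lambda_kx}$, and keep only the terms with $|\lambda_k-\lambda|\le N^{-1/2}$. Let $h^\sharp$ be the sum over $\lambda$ of the results. The coefficients are $O_T(1/(N|\lambda_k-\lambda|))$, so $\|h^\sharp-\bar h\|_\HH\to0$. Moreover, by \eqref{eq:twist} on the short circle,
\[
\frac{\|h^\sharp\|_{*,N}^2}N\to\frac12\sum_{i=1,2}\sum_\lambda\frac{|h_{i,\lambda}|^2}{\rho(\lambda)(1-\Theta_T^2(\lambda))}\le\frac{e^{\nu/T}}{2T}\big(\|h_1\|_{*,T}^2+\|h_2\|_{*,T}^2\big).
\]
We have $\E\|h\|_\HH^2\le CT^{-L/2}$, so $\P[\|h\|_\HH\le\eta']\ge\frac12$ when $T$ is large. The Cameron--Martin formula and the symmetry of the ball give
\[
\P[\|h-h^\sharp\|_\HH\le\eta']\ge\tfrac12\exp(-\|h^\sharp\|_{*,N}^2).
\]

The events for $h$ and for $g^\circ$ are independent. By \eqref{eq:best}, their intersection has probability at least $\exp(-(\frac{I_1+I_2}2+C\eta)N)$. Removing the events $\|DF^\nu\|>M$ and $\|g-g^\circ\|_\HH>\eta'$ costs at most $2e^{-IN}$, which is much smaller. On what is left, $\|F^\nu-\bar h-g^\circ\|_\HH\le3\eta'$. The blocks used cover all but a fraction $O(T^{-1/4}+T/N)$ of the circle. So \eqref{eq:lip} gives $\pm W\ge(\frac{y_1+y_2}2-C\eta)N$, and the proposition follows. \qed

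\appendix

\section{Proof of Lemma \ref{lem:var}}\label{app:var}

We adapt the computation in \cite{Bu}. Put
\[
Q_0=\frac1\sigma\sum_{k\ge K}w_ke_k,\qquad Q_1=\frac1\sigma\sum_{k\ge K}(k-\bar\mu)w_ke_k .
\]
The variance $V$ is the covariance of $n(g+\sqrt\tau\widetilde F)$ and $n(g+\sqrt\tau\widetilde F')$, where $\widetilde F'$ is a further independent copy of $F$. The normalized cross-covariance of these two fields is $Q_0$, and $|Q_0|\le(1+\tau)^{-1}$.

For standard complex Gaussians with correlation $Q$, the logarithms of the moduli have covariance $\frac14\sum_{j\ge1}|Q|^{2j}/j^2$; see \cite[Lemma~2.2]{NS}. Multiply the radii of the two circles by $e^{t_1}$ and $e^{t_2}$. This multiplies the $l$th Fourier coefficient of $Q_0^j$ by $e^{l(t_1+t_2)}(\sigma(t_1)\sigma(t_2)/\sigma^2)^{-j/2}$, where $\sigma(t)$ is the variance on the new circle and $(\log\sigma)'(0)=2\bar\mu$. By Jensen's formula, $V$ is the mixed derivative in $t_1,t_2$ of the covariance of the two circular means. Parseval's identity then gives
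\[
V=\sum_{j\ge1}\frac1{j^2}\sum_l(l-j\bar\mu)^2\big|\langle Q_0^j\,\overline{e_l}\rangle\big|^2=\sum_{j\ge1}\av{|Q_0|^{2j-2}|Q_1|^2}=S+\av{\frac{|Q_0|^2|Q_1|^2}{1-|Q_0|^2}},
\]
where
\[
S=\av{|Q_1|^2}=\sigma^{-2}\sum_{k\ge K}(k-\bar\mu)^2w_k^2 .
\]
By \eqref{eq:w} and \eqref{eq:buckley}, $S\lesssim v$. Hence $V\le C_\tau v$.

Now let $\tau\to0$, and take $|x|\le\pi N$. The function $Q_0$ differs uniformly by $o(1)$ from $\big((1-r^2)/(1-r^2e^{ix/N})\big)^L$. So the region $|x|>R$ contributes at most $(CR^{-2L}+o(1))S$ to $V-S$.

To handle $|x|\le R$, use the probability weights $\sigma^{-1}w_k(\mathbf 1_{k\ge K}+\tau)$. The functions $1$ and $k-\bar\mu$ are orthogonal with respect to them, and the second has norm $O(N)$. The numbers $Q_0(x)$ and $Q_1(x)$ are their scalar products with one function of modulus at most $1$. Bessel's inequality therefore gives $|Q_1|^2\le CN^2(1-|Q_0|^2)$. Also, locally uniformly in $x$,
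\[
Q_0\to(1-ix)^{-L},\qquad Q_1/N\to iLx(1-ix)^{-L-1}.
\]
By bounded convergence, the region $|x|\le R$ contributes to $V-S$ the amount
\[
\frac{L^2N}{2\pi}\int_{-R}^R\frac{x^2(1+x^2)^{-L-1}}{(1+x^2)^L-1}\,dx+o(N).
\]

If $L>\frac12$, Riemann sums and Plancherel's theorem give
\[
\frac SN\to\int_0^\infty(\lambda-L)^2\rho(\lambda)^2\,d\lambda=\frac{L^2}{2\pi}\int_\R x^2(1+x^2)^{-L-1}dx .
\]
Adding the contributions and letting $R\to\infty$, we get $V\sim c_LN\sim v$.

If $L\le\frac12$, the sum $S$ is dominated by the terms with $k=o(N)$, and $S\gg N$. Hence $V\sim S\sim\mu^2\sum_{k\ge K}w_k^2$. The remaining assertions follow from \eqref{eq:w} and from $w_k\sim k^{L-1}/(\Gamma(L)N^L)$, valid for $1\ll k\ll N$. \qed

\end{document}
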